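\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=1.10in,right=1.10in,top=1.2in,bottom=1.1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title[Irreducible Alexander polynomials of exceptional pretzel knots]
{The Alexander polynomials of the exceptional three-strand pretzel knots
are irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Alexander polynomial of the pretzel knot
$P_a=P(a,-a-2,-(a+1)^2/2)$ is irreducible for every odd $a\ge3$.  This
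strengthens the theorem, due to Lecuona, Miller, Kim--Lee--Song and
Saurabh, that it has no Fox--Milnor factorization.  We also show that its
Galois group is the Weyl group of type $D_a$ or a subgroup of index two,
and that it is the full Weyl group outside a set of $a$ of density zero.
It follows that $P_a$ has concordance genus $a$, although its slice genus
is one, and that the $(c,1)$-cables of the knots $P_a$ are linearly
independent modulo two in the rational concordance group.  In
particular, no knot in Lecuona's exceptional family is rationally slice.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pretzel knots
\[
P_a=P\!\left(a,-a-2,-\frac{(a+1)^2}{2}\right),\qquad a\ge3\ \text{odd},
\]
with conventions as in \cite{Lecuona2015}.  They have determinant one,
and by \cite{Lecuona2015} (see also \cite[Section~2]{KLS2022}) their
Alexander polynomials are represented by
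\begin{equation}\label{eq:alex}
\Delta_a(t)=\frac{(t^{a+2}+1)(t^a+1)}{(t+1)^2}
-\frac{(a+1)^2}{4}\,t^{a-1}(t-1)^2 ,
\end{equation}
which is monic of degree $2a$.  Given positive odd integers
$q_1,\ldots,q_r$, with $r\ge0$, we write $\mathcal P(a;q_1,\ldots,q_r)$
for the set of pretzel knots whose parameters are those of $P_a$ together
with $q_1,-q_1,\ldots,q_r,-q_r$, in any order.  These sets contain the
exceptional family of \cite{Lecuona2015}.

The symbol $\doteq$ denotes equality up to a unit of $\Z[t,t^{-1}]$.  A
Laurent polynomial $\Delta$ satisfies the \emph{Fox--Milnor condition} if
$\Delta(t)\doteq f(t)f(t^{-1})$ for some $f\in\Z[t,t^{-1}]$.  If two
knots $K$ and $J$ are concordant, or only algebraically concordant, then
$\Delta_K\Delta_J$ satisfies this condition
\cite{FoxMilnor1966,Levine1969}.  The knots are \emph{rationally
concordant} if they cobound a locally flat annulus in a $4$-manifold with
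the rational homology of $S^3\times[0,1]$, and a knot rationally
concordant to the unknot is \emph{rationally slice}.  Rational
concordance imposes a weaker restriction:
\begin{equation}\label{eq:rationalFM}
\Delta_K(t^n)\Delta_J(t^n)\doteq f(t)f(t^{-1})
\quad\text{for some } n\ge1 \text{ and } f\in\Z[t,t^{-1}];
\end{equation}
see \cite[Proposition~4.5]{CFHH2013} and \cite{Cha2007}.

The knots $P_a$ were the last obstacle to the slice--ribbon conjecture
for three-strand pretzel knots, after the work of Greene--Jabuka
\cite{GreeneJabuka2011} and Lecuona \cite{Lecuona2015}.  Lecuona, Miller
\cite{Miller2017} and Kim--Lee--Song \cite{KLS2022} showed that
$\Delta_a$ fails the Fox--Milnor condition unless
$a\equiv1,97\pmod{120}$, by reducing it modulo primes dividing
$(a+1)/2$.  Saurabh \cite{Saurabh2026} then treated all
$a\equiv1\pmod4$.  He concluded that, for every odd $a\ge3$, no knot in
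$\mathcal P(a;q_1,\ldots,q_r)$ satisfies the Fox--Milnor condition.

These results say that some self-reciprocal irreducible factor of
$\Delta_a$ has odd multiplicity.  They do not identify the factor or give
its degree.  We show that it is the whole polynomial.

\begin{theorem}\label{thm:main}
For every odd $a\ge3$, the polynomial $\Delta_a(t)$ is irreducible over
$\Q$.  It divides the Alexander polynomial of every knot that is
algebraically concordant to a member of $\mathcal P(a;q_1,\ldots,q_r)$.
\end{theorem}

Since $\Delta_a$ does not divide $1$, this contains the theorem of
\cite{Saurabh2026}.  The roots of $\Delta_a$ form $a$ reciprocal pairs,
so its Galois group consists of signed permutations of $a$ objects.  The
determinant being one forces the number of sign changes to be even, so
the group lies in the Weyl group $W(D_a)=(\Z/2)^{a-1}\rtimes S_a$.  It is
nearly always the whole of that group.

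\begin{theorem}\label{thm:galois}
For every odd $a\ge3$, the Galois group of $\Delta_a$ over $\Q$ is
$(\Z/2)^{a-1}\rtimes\Gamma$, where $\Gamma$ is $S_a$ or $A_a$.  If
$(a+1)/2$ has a prime factor $p\not\equiv1\pmod4$, then $\Gamma=S_a$.
\end{theorem}

The odd integers $a$ not covered by the last sentence have density zero.
For these we do not decide between $S_a$ and $A_a$; the applications
below do not depend on the answer.

Recall that the concordance genus of a knot is the least Seifert genus in
its concordance class.

\begin{corollary}\label{cor:genus}
Let $J$ be algebraically or rationally concordant to a member of
$\mathcal P(a;q_1,\ldots,q_r)$.  Then $\Delta_a$ divides $\Delta_J$, and
$J$ has genus at least $a$.  In both the smooth and the topological
category, $P_a$ has concordance genus $a$ and slice genus one.
\end{corollary}

The obstruction also survives cabling and connected sum.

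\begin{corollary}\label{cor:cables}
For $1\le i\le N$, let $a_i\ge3$ be odd, let $c_i\ge1$, and let $J_i$ be
the $(c_i,1)$-cable of a knot in one of the sets
$\mathcal P(a_i;q_1,\ldots,q_r)$, or the mirror of such a cable.  If some
pair $(a,c)$ occurs an odd number of times among the $(a_i,c_i)$, then
$J_1\mathbin{\#}\cdots\mathbin{\#}J_N$ is neither algebraically slice nor
rationally slice.  In particular, no knot in Lecuona's exceptional family
is rationally slice.
\end{corollary}

Here is the plan of the proof.  Section~\ref{sec:pairs} disposes of the
opposite pairs.  In Section~\ref{sec:trace} we put $m=(a+1)/2$ and
rewrite $\Delta_a$ in terms of
\[
G(x)=(x+2)\bigl(U(x)^2-m^2\bigr)-1,
\]
where $U$ is a Chebyshev polynomial.  At a root $\alpha$ of $G$, both
$U(\alpha)-m$ and $U(\alpha)+m$ are algebraic units.  We deduce in
Section~\ref{sec:gap} that, for each factor of $G$, a certain sum over
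its roots is a \emph{nonzero} multiple of $2m^2k$, where $k$ is less than
half the degree of the factor.  Section~\ref{sec:irreducible} shows that
this sum is too small if the factor has degree below $m$.  Thus $G$ is
irreducible, and a short argument passes from $G$ to $\Delta_a$.  The
Galois group is computed in Section~\ref{sec:galois}, and the corollaries
are proved in Section~\ref{sec:cables}.

Several ideas are borrowed.  Comparing unit values of a factor at two
integers is the classical approach to Schur's irreducibility problems;
see \cite{DorwartOre1933}.  Bounding a sum over the roots of a factor by
a sum over all the roots goes back to Selmer \cite{Selmer1956}.  The
passage from $G$ to $\Delta_a$ condenses arguments from \cite{KLS2022}
and \cite{Saurabh2026}.  Our use of inertia groups follows Osada
\cite{Osada1987}, and the relevance of the coprimality statement in
Section~\ref{sec:cables} to rational concordance is explained by Bullock
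and Davis \cite{BullockDavis2012}.

\section{Opposite pairs and self-reciprocal factors}\label{sec:pairs}

Let $\phi$ be an irreducible Laurent polynomial of positive degree with
$\phi(t)\doteq\phi(t^{-1})$; we call such a polynomial
\emph{self-reciprocal}.  Write $\nu_\phi(\Delta)$ for the multiplicity of
$\phi$ in $\Delta$.  If $\Delta$ satisfies the Fox--Milnor condition,
then $\nu_\phi(\Delta)$ is even.  The following reduction is taken from
\cite{Lecuona2015} and \cite[Section~2]{Saurabh2026}.

\begin{lemma}\label{lem:pairs}
Let $K\in\mathcal P(a;q_1,\ldots,q_r)$ and $n\ge1$.  For every
self-reciprocal irreducible $\phi$,
\[
\nu_\phi\bigl(\Delta_K(t^n)\bigr)\equiv
\nu_\phi\bigl(\Delta_a(t^n)\bigr)\pmod2 .
\]
\end{lemma}

\begin{proof}
Permuting the parameters changes $K$ by mutations, which preserve
$\Delta_K$.  We may therefore assume that each $q_i$ stands next to
$-q_i$.  Deleting an adjacent opposite pair preserves the concordance
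class, by the ribbon move of \cite[Proposition~2.1]{Lecuona2015}, or by
an isotopy if $q_i=1$.  So $\Delta_K(t)\Delta_a(t)$ satisfies the
Fox--Milnor condition, and this remains true after $t$ is replaced by
$t^n$.
\end{proof}

The second assertion of Theorem~\ref{thm:main} follows from the first.
Indeed, suppose that $\Delta_a$ is irreducible and that $J$ is
algebraically concordant to $K\in\mathcal P(a;q_1,\ldots,q_r)$.  Taking
$\phi=\Delta_a$ gives
$\nu_\phi(\Delta_J)\equiv\nu_\phi(\Delta_K)\equiv1\pmod2$.  We are left
with a statement about polynomials.

\begin{theorem}\label{thm:core}
The polynomial \eqref{eq:alex} is irreducible over $\Q$ for every odd
$a\ge3$.
\end{theorem}

\section{The trace polynomial}\label{sec:trace}

From now on $a=2m-1$ with $m\ge2$.  For $n\ge1$, define monic integer
polynomials $C_n$ and $U_n$, of degrees $n$ and $n-1$, by
\[
C_n(t+t^{-1})=t^n+t^{-n},\qquad
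U_n(t+t^{-1})=\frac{t^n-t^{-n}}{t-t^{-1}} .
\]
They satisfy $C_n'=nU_n$ and $(x^2-4)U_n^2=C_n^2-4=C_{2n}-2$.  Put
$U=U_m$ and
\begin{equation}\label{eq:G}
G(x)=(x+2)\bigl(U(x)^2-m^2\bigr)-1 .
\end{equation}
This polynomial is monic of degree $a$, and
\begin{equation}\label{eq:GC}
(x-2)G(x)=C_{2m}(x)-x-m^2(x^2-4).
\end{equation}
With $x=t+t^{-1}$ we also have
\begin{equation}\label{eq:cyclo}
t^{-a}\,\frac{(t^a-1)(t^{a+2}-1)}{(t-1)^2}
=\frac{C_{2m}(x)-x}{x-2}=(x+2)U(x)^2-1 .
\end{equation}
Substituting in \eqref{eq:alex} gives
\begin{equation}\label{eq:DeltaG}
\Delta_a(-t)=t^aG(t+t^{-1}).
\end{equation}
Let $Z$ be the set of complex roots of $G$.

\begin{lemma}\label{lem:basic}
We have $G(2)=G(-2)=-1$.  The polynomial $G$ is separable modulo $2$, and
hence over $\Q$.  It has exactly one real root, and this root exceeds
$2$.
\end{lemma}

\begin{proof}
The values come from $U(\pm2)^2=m^2$.  Separability follows from
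$(x+2)G'-G\equiv1\pmod2$.  We have $|U|\le m$ on $[-2,2]$ and $|U|>m$
elsewhere on $\R$, so $G\le-1$ on $(-\infty,2]$.  On $[2,\infty)$ the
function $G$ increases from $-1$ to $\infty$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $1\le k\le m-2$, and let $f$ be a polynomial of degree $k$ with
$f(-2)=0$.  Then
\[
\sum_{\alpha\in Z}U(\alpha)f(\alpha)=0,\qquad
\sum_{\alpha\in Z}C_k(\alpha)=-2 .
\]
\end{lemma}

\begin{proof}
The monic polynomials $G$ and $(x+2)U^2$ have degree $2m-1$ and differ by
a linear polynomial.  By Newton's identities, their roots have the same
power sums in degrees up to $2m-3$.  The roots of $(x+2)U^2$, with
multiplicity, are the numbers $\zeta+\zeta^{-1}$ with $\zeta^{2m}=1$ and
$\zeta\ne1$.  Therefore
\[
\sum_{\alpha\in Z}\psi(\alpha)
=\sum_{\zeta^{2m}=1,\ \zeta\ne1}\psi(\zeta+\zeta^{-1})
\qquad\text{if }\deg\psi\le2m-3 .
\]
For $\psi=Uf$ every term on the right vanishes.  For $\psi=C_k$ the right
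side is $\sum_{\zeta\ne1}(\zeta^k+\zeta^{-k})=-2$.
\end{proof}

\begin{lemma}\label{lem:location}
Let $m\ge4$ and $\lambda=\log(3m)/m$.  Then
\begin{equation}\label{eq:coshlambda}
\cosh\lambda\le1+\frac5{6m}.
\end{equation}
If $t+t^{-1}\in Z$, then $e^{-\lambda}<|t|<e^{\lambda}$.
\end{lemma}

\begin{proof}
In the expansion
\[
m(\cosh\lambda-1)=\sum_{j\ge1}\frac{(\log3m)^{2j}}{(2j)!\,m^{2j-1}},
\]
every term is a decreasing function of $m\ge4$, because $\log3m>2$.  At
$m=4$ the sum equals $2(12^{1/4}+12^{-1/4})-4<5/6$.  This proves
\eqref{eq:coshlambda}.

Let $x=t+t^{-1}\in Z$.  We may assume that $|t|=e^y$ with $y\ge0$.
Equation~\eqref{eq:GC} reads
\[
(t^m-t^{-m})^2=m^2(t-t^{-1})^2+(x-2).
\]
Since $|t-t^{-1}|\le2\cosh y$ and $|x-2|\le2\cosh y+2\le4\cosh^2y$, it
follows that
\[
\frac{\sinh my}{\cosh y}\le\sqrt{m^2+1}<1.1\,m .
\]
The left side is an increasing function of $y$.  At $y=\lambda$ its
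numerator is $3m/2-1/(6m)>1.4\,m$ and its denominator is at most $29/24$,
so it exceeds $1.1\,m$.  Hence $y<\lambda$.
\end{proof}

\section{A lower bound for traces on a factor}\label{sec:gap}

The next proposition is the arithmetic core of the proof.  It uses only
the shape of \eqref{eq:G}, and no special property of $U$.

\begin{proposition}\label{prop:gap}
Let $h\in\Z[x]$ be a monic factor of $G$ of degree $d\ge1$, and let
$S\subseteq Z$ be its set of roots.  There is an integer $k$ with
$1\le k\le(d-1)/2$ such that, for every monic polynomial $f$ of degree
$k$ with $f(-2)=0$, the sum
\[
\sum_{\alpha\in S}U(\alpha)f(\alpha)
\]
is a nonzero integer multiple of $2m^2k$.
\end{proposition}

\begin{proof}
For $\alpha\in Z$ write $u_\alpha=U(\alpha)$ and $\xi_\alpha=\alpha+2$.
These are algebraic integers, and
\begin{equation}\label{eq:unit}
(u_\alpha-m)(u_\alpha+m)\,\xi_\alpha=1 .
\end{equation}
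Set
\[
F(z)=\prod_{\alpha\in S}(z-u_\alpha)\in\Z[z].
\]
By \eqref{eq:unit}, the integers $F(m)$ and $F(-m)$ are units.  Their
difference is divisible by $2m\ge4$.  Hence
\[
F(m)=F(-m)=\varepsilon,\qquad\varepsilon\in\{\pm1\}.
\]

The polynomial $F$ is not even.  If it were, then for $\alpha\in S$ there
would be $\beta\in S$ with $u_\beta=-u_\alpha$.
Equation~\eqref{eq:unit} would give $\xi_\beta=\xi_\alpha$, so
$\beta=\alpha$ and $u_\alpha=0$.  But then $\xi_\alpha=-1/m^2$, which is
not an algebraic integer.

Put $w=z^2-m^2$.  The nonzero odd polynomial $F(z)-F(-z)$ has even
coefficients and vanishes at $z=m$.  We can therefore write
\[
F(z)-F(-z)=2z\,w^kR(w),\qquad
k\ge1,\quad R\in\Z[w],\quad b=R(0)\ne0 .
\]
Comparison of degrees gives $2k+1\le d$.  Near $z=m$ we use $w$ as a
local coordinate.  Then
\[
\frac{F(z)}{F(-z)}=1+2\varepsilon mb\,w^k+O(w^{k+1}),
\]
and, since $dw/dz=2z$,
\begin{equation}\label{eq:logderivative}
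\frac{d}{dz}\log\frac{F(z)}{F(-z)}
=4\varepsilon m^2kb\,w^{k-1}+O(w^k).
\end{equation}
On the other hand, $z^2-u_\alpha^2=w-\xi_\alpha^{-1}$ by \eqref{eq:unit},
so
\[
\frac{d}{dz}\log\frac{F(z)}{F(-z)}
=\sum_{\alpha\in S}\frac{2u_\alpha}{z^2-u_\alpha^2}
=-2\sum_{j\ge1}w^{j-1}\sum_{\alpha\in S}u_\alpha\xi_\alpha^{\,j}.
\]
Comparing with \eqref{eq:logderivative}, we find that
$\sum_{\alpha\in S}u_\alpha\xi_\alpha^{\,j}$ is zero for $1\le j<k$ and
equals $-2\varepsilon m^2kb$ for $j=k$.  Finally, $f$ is the sum of
$(x+2)^k$ and a linear combination of the $(x+2)^j$ with $1\le j<k$.
\end{proof}

\section{The upper bound and irreducibility}\label{sec:irreducible}

\begin{proposition}\label{prop:upper}
Let $k\ge1$ and $m\ge2k+2$, and put $f=C_k-2(-1)^k$.  For every subset
$S\subseteq Z$,
\[
\Bigl|\re\sum_{\alpha\in S}U(\alpha)f(\alpha)\Bigr|<2m^2k .
\]
\end{proposition}

\begin{proof}
Denote the left side by $\sigma$.  Let $\lambda$ be as in
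Lemma~\ref{lem:location}, and put $c=\cosh k\lambda$ and
$\epsilon=(-1)^{k+1}$.  Thus $f=C_k+2\epsilon$ and $f(-2)=0$.  By
Lemma~\ref{lem:sums}, the sums of $Uf$ over $S$ and over $Z\setminus S$
are opposite.  Hence
\begin{equation}\label{eq:half}
2\sigma\le\sum_{\alpha\in Z}\bigl|\re\bigl(u_\alpha f(\alpha)\bigr)\bigr|.
\end{equation}
One of $u_\alpha\pm m$ has modulus at least $m$, so by \eqref{eq:unit}
the other has modulus at most $1/(m|\xi_\alpha|)$.  It follows that
\begin{equation}\label{eq:pointwise}
\bigl|\re\bigl(u_\alpha f(\alpha)\bigr)\bigr|
\le m\,|\re f(\alpha)|+\frac1m\left|\frac{f(\alpha)}{\alpha+2}\right|.
\end{equation}

We estimate the two terms separately.  Write $\alpha=t+t^{-1}$.  The
Fej\'er identity
\[
\frac{f(\alpha)}{\alpha+2}=\epsilon\sum_{|j|<k}(k-|j|)(-t)^j
\]
and Lemma~\ref{lem:location} give
$|f(\alpha)/(\alpha+2)|\le k^2\cosh((k-1)\lambda)$.  The same lemma shows
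that $v=\re C_k(\alpha)$ lies in $[-2c,2c]$.  On this interval
\[
|v+2\epsilon|\le2c+\epsilon v/c,
\]
since the left side is convex, the right side is affine, and they agree
at the endpoints.  Summing over $Z$ and using Lemma~\ref{lem:sums}, we
get
\[
\sum_{\alpha\in Z}|\re f(\alpha)|\le2ac-2\epsilon/c .
\]
As $a<2m$, inequalities \eqref{eq:half} and \eqref{eq:pointwise} now
yield
\begin{equation}\label{eq:sigma}
\sigma<m\Bigl(ac-\frac{\epsilon}{c}\Bigr)+k^2\cosh((k-1)\lambda).
\end{equation}

Suppose that $k=1$, so that $\epsilon=1$ and $m\ge4$.  Using
$1/c\ge2-c$, $a+1=2m$ and \eqref{eq:coshlambda}, we obtain
\[
\sigma<m(2mc-2)+1\le2m^2-\frac m3+1<2m^2 .
\]

Suppose that $k\ge2$.  Since $1/c\le c$ and $k<m/2$,
inequality~\eqref{eq:sigma} gives $\sigma<\frac94m^2c$.  It suffices to
show that $c\le8k/9$.  The function $\log(3m)/m$ is decreasing and
$m\ge2k+2$, so
\[
e^{k\lambda}\le(6k+6)^{k/(2k+2)} .
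\]
For $k=2$ the right side is $18^{1/3}<3$, whence $c<5/3<16/9$.  For
$k\ge3$ it is less than $\sqrt{6k+6}<5k/3$, whence
\[
c<\frac{5k}6+\frac3{10k}\le\frac{5k}6+\frac k{30}<\frac{8k}9 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Girreducible}
The polynomial $G$ is irreducible over $\Q$.
\end{proposition}

\begin{proof}
Otherwise $G$, which has degree $2m-1$, has a monic factor $h\in\Z[x]$ of
degree $d$ with $1\le d\le m-1$.  Let $S$ and $k$ be as in
Proposition~\ref{prop:gap}.  Then $m\ge d+1\ge2k+2$.  For
$f=C_k-2(-1)^k$, the sum $\sum_{\alpha\in S}U(\alpha)f(\alpha)$ is an
integer of absolute value at least $2m^2k$.  This contradicts
Proposition~\ref{prop:upper}.
\end{proof}

It remains to pass from $G$ to $\Delta_a$.  One could quote the failure
of the Fox--Milnor condition from \cite{KLS2022,Saurabh2026}, but a
direct argument is now short.  For even $m$ it is essentially the proof
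of \cite[Theorem~4.2]{KLS2022}.  For odd $m$ it plays a sign against a
congruence modulo $m$, as in \cite[Section~5]{Saurabh2026}.

\begin{proof}[Proof of Theorems~\ref{thm:core} and~\ref{thm:main}]
Let $\alpha>2$ be the real root of $G$, let $E=\Q(\alpha)$, and write
$\alpha=\tau+\tau^{-1}$ with $\tau>1$.  The field $E$ has degree $a$ and
a single real embedding.  By \eqref{eq:DeltaG}, $\tau$ is an algebraic
unit, and it is enough to show that $\tau\notin E$.  Assume that
$\tau\in E$.

Suppose first that $m$ is even.  If $f$ is the minimal polynomial of
$\tau$, then $\Delta_a(-t)=\pm f(t)\,t^af(t^{-1})$.  Let $q$ be a prime
factor of $a+2$.  Since $2m\equiv-1\pmod q$, some prime $p\mid2m$ has
even order modulo $q$, and $p\mid m$ because $m$ is even.  Some power of
$p$ is then congruent to $-1$ modulo $q$.  So a primitive $q$th root of
unity $\zeta\in\overline{\F}_p$ is conjugate to $\zeta^{-1}$ over $\F_p$.
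Now $\zeta$ is a simple root of
\[
\Delta_a(-t)\equiv\frac{(t^a-1)(t^{a+2}-1)}{(t-1)^2}\pmod p .
\]
But if $\zeta$ is a root of one of $f(t)$ and $f(t^{-1})$, it is a root
of both.  This is a contradiction.

Suppose next that $m$ is odd.  Put
$\theta_\pm=C_m(\alpha)\pm m(\tau-\tau^{-1})\in E$.  By \eqref{eq:GC},
\[
\theta_+\theta_-=C_{2m}(\alpha)+2-m^2(\alpha^2-4)=\alpha+2,
\]
which is a unit.  Thus $\theta_+$ is a unit.  It is positive at the only
real place, so its norm is $1$.  Consequently
\begin{equation}\label{eq:resone}
\Res(G,C_m)=N_{E/\Q}\bigl(C_m(\alpha)\bigr)
\equiv N_{E/\Q}(\theta_+)=1\pmod m .
\end{equation}
Let $A=U_m+U_{m-1}$ and $B=U_{m+1}+U_m$.  These are monic of degrees
$m-1$ and $m$.  We have $B-A=C_m$, and $AB$ is the polynomial
\eqref{eq:cyclo}, so $G\equiv AB\pmod m$.  The polynomials $A$ and $B$
are consecutive terms of the sequence $1,\,x+1,\ldots$ satisfying
$y_{n+1}=xy_n-y_{n-1}$.  Hence they generate the unit ideal of $\Z[x]$,
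and $\Res(A,B)=\Res(B,A)=\pm1$.  Therefore
\[
\Res(G,C_m)\equiv\Res(AB,B-A)=\Res(A,B)\Res(B,-A)=(-1)^m=-1\pmod m .
\]
Since $m\ge3$, this contradicts \eqref{eq:resone}.

Theorem~\ref{thm:core} is proved, and Theorem~\ref{thm:main} follows as
explained in Section~\ref{sec:pairs}.
\end{proof}

\section{The Galois group}\label{sec:galois}

Let $\Omega$ be the splitting field of $G$, let $\Gamma\le S_a$ be its
Galois group, and let $\delta$ be the discriminant of $G$.

\begin{lemma}\label{lem:inertia}
Every nontrivial element of an inertia subgroup of $\Gamma$ at a finite
prime is a transposition, a $3$-cycle, or a product of two disjoint
transpositions.
\end{lemma}

\begin{proof}
Write $C=C_{2m}$ and $\varphi=x+m^2(x^2-4)$, so that
$C-\varphi=(x-2)G$.  We have
\[
(x^2-4)C'^2-4m^2(C^2-4)=0,\qquad
(x^2-4)\varphi'^2-4m^2(\varphi^2-4)=(x^2-4)Q,
\]
where
\begin{align*}
Q&=(1+2m^2x)^2-4m^2\bigl((1+m^2x)^2-4m^4\bigr)\\
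&=4m^4(1-m^2)x^2+4m^2(1-2m^2)x+16m^6-4m^2+1 .
\end{align*}
Subtracting the two identities shows that $(x^2-4)Q$ lies in the ideal
$(G,G')$ of $\Z[x]$.

Fix a prime $\ell$.  Since $G(\pm2)=-1$, the polynomials $x^2-4$ and $G$
are coprime modulo $\ell$.  So $\gcd(G,G')$ divides $Q$ in $\F_\ell[x]$.
Moreover $Q\not\equiv0\pmod\ell$: if $\ell\mid2m$ then $Q\equiv1$, and
otherwise $\ell$ cannot divide both $1-m^2$ and $1-2m^2$.  Hence the
multiplicities $e_i$ of the roots of $G$ in $\overline{\F}_\ell$ satisfy
$\sum(e_i-1)\le2$.  An inertia group at a prime $\mathfrak l\mid\ell$ of
$\Omega$ preserves the residue of each root modulo $\mathfrak l$.  It
therefore permutes at most one triple or at most two pairs of roots, and
fixes the others.
\end{proof}

\begin{lemma}\label{lem:disc}
If $m$ has a prime factor $p\not\equiv1\pmod4$, then $\delta$ is not a
square.
\end{lemma}

\begin{proof}
The polynomial $G$ has $m-1$ pairs of nonreal roots, so $\delta<0$ when
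$m$ is even.  Let $m$ be odd, so that
$\delta=\prod_{\alpha\in Z}G'(\alpha)$.  Differentiating \eqref{eq:GC}
gives
\[
(\alpha-2)G'(\alpha)=2mU_{2m}(\alpha)-1-2m^2\alpha\equiv-1\pmod m
\]
for $\alpha\in Z$.  Since $\prod_{\alpha\in Z}(\alpha-2)=-G(2)=1$ and $a$
is odd, we obtain $\delta\equiv-1\pmod m$.  So $\delta$ is not a square
modulo a prime factor $p\equiv3\pmod4$ of $m$.
\end{proof}

We use Jordan's theorems in the following form
\cite[Theorem~3.3A and Example~3.3.1]{DixonMortimer1996}.  A primitive
subgroup of $S_n$ containing a transposition is $S_n$.  A primitive
subgroup contains $A_n$ if it contains a $3$-cycle, or if $n\ge9$ and it
contains a product of two disjoint transpositions.

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
The group $\Gamma$ is transitive by
Proposition~\ref{prop:Girreducible}.  By Minkowski's theorem it is
generated by its inertia subgroups at finite primes, and hence by
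elements moving at most four points.  Since $a$ is odd, the blocks of a
nontrivial block system would have size at least three.  An element
moving at most four points must then preserve every block, which
contradicts transitivity.  So $\Gamma$ is primitive.

If $m$ has a prime factor $p\not\equiv1\pmod4$, then
$\Gamma\not\le A_a$ by Lemma~\ref{lem:disc}.  Some inertia element is
then odd, and by Lemma~\ref{lem:inertia} it is a transposition.  Thus
$\Gamma=S_a$.  For the remaining $m$ we have $m\ge5$ and $a\ge9$, and
Lemma~\ref{lem:inertia} with Jordan's theorems gives $\Gamma\ge A_a$.  In
all cases $\Gamma$ is doubly transitive and contains every $3$-cycle.

Write $Z=\{\alpha_1,\ldots,\alpha_a\}$ and
$\alpha_i=\tau_i+\tau_i^{-1}$.  The splitting field of $\Delta_a$ is
generated over $\Omega$ by the elements $\tau_i-\tau_i^{-1}$, whose
squares are $\alpha_i^2-4$.  Since
\begin{equation}\label{eq:normone}
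\prod_i(\alpha_i^2-4)=G(2)G(-2)=1,
\end{equation}
the product $\prod_i(\tau_i-\tau_i^{-1})$ is $\pm1$.  Every automorphism
therefore acts by a signed permutation with an even number of sign
changes, and the Galois group lies in $(\Z/2)^{a-1}\rtimes\Gamma$.  By
Kummer theory, equality holds provided that the $\Gamma$-module
\[
M=\Bigl\{e\in\F_2^a:\ \prod_i(\alpha_i^2-4)^{e_i}
\text{ is a square in }\Omega\Bigr\}
\]
contains only constant vectors.

Suppose that $e\in M$ is not constant.  For a suitable $3$-cycle
$\gamma$, the vector $e+\gamma e$ has weight two.  By double transitivity
$M$ contains all vectors of even weight.  It also contains
$(1,\ldots,1)$, which has odd weight, so $M=\F_2^a$.  Hence
$\tau_1\in\Omega$.  By Theorem~\ref{thm:core}, $\Q(\tau_1)$ is a
quadratic extension of $\Q(\alpha_1)$, so the stabilizer of $\alpha_1$ in
$\Gamma$ has a subgroup of index two.  The group $A_{a-1}$ has no such
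subgroup, and $S_{a-1}$ has exactly one.  It follows that $\Gamma=S_a$
and $\Q(\tau_1)=\Q(\alpha_1,\sqrt\delta)$.  Thus $(\alpha_1^2-4)\delta$
is a square in $\Q(\alpha_1)$.  Taking norms and using
\eqref{eq:normone}, we see that $\delta^a$, and hence $\delta$, is a
rational square.  This contradicts $\Gamma=S_a$.
\end{proof}

\section{Cables and rational concordance}\label{sec:cables}

To apply \eqref{eq:rationalFM} we need two facts about the polynomials
$\Delta_a(t^c)$.  We do not prove that they are irreducible for all $c$,
although the next proof shows this when $c$ is a power of two.

\begin{lemma}\label{lem:symmetricfactor}
For every $c\ge1$, the polynomial $\Delta_a(t^c)$ has a self-reciprocal
irreducible factor of multiplicity one.
\end{lemma}

\begin{proof}
All roots of $\Delta_a(t^c)$ are simple, so only existence is in
question.  Write $c=2^en$ with $n$ odd.  By Theorem~\ref{thm:core}, every
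irreducible factor of $\Delta_a(t^n)$ has degree divisible by $2a$.  The
factors that are not self-reciprocal come in pairs of equal degree, and
the total degree is $2an$.  So there is a self-reciprocal irreducible
factor $\phi$ whose degree is an odd multiple of $2a$.  We claim that
$\phi(t^{2^e})$ is irreducible.

Let $\beta$ be a root of $\phi$, and put $L=\Q(\beta)$.  By Capelli's
theorem \cite[Chapter~VI, Theorem~9.1]{Lang2002}, it is enough to show
that $\beta$ is not a square in $L$ and is not of the form $-4\gamma^4$
with $\gamma\in L$.  By Lemma~\ref{lem:basic} and \eqref{eq:DeltaG},
$\Delta_a$ has a negative real root.  So $\Q(\beta^n)$ has a real
embedding with $\beta^n<0$.  It extends to a real embedding of $L$,
because $[L:\Q(\beta^n)]$ is odd.  There $\beta<0$, so $\beta$ is not a
square.

Next, $G$ is separable modulo $2$ and $G(0)\equiv G(2)$ is odd.  Hence
$\Delta_a(t)$ is separable modulo $2$.  So is $\Delta_a(t^n)$, because
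$n$ is odd and $\Delta_a(0)=1$.  Thus $2$ is unramified in $L$, and
$-4\gamma^4$ has valuation congruent to $2$ modulo $4$ at each prime
above $2$.  It cannot equal the unit $\beta$.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $a,a'\ge3$ be odd and let $c,c'\ge1$.  If $\Delta_a(t^c)$ and
$\Delta_{a'}(t^{c'})$ have a common root, then $(a,c)=(a',c')$.
\end{lemma}

\begin{proof}
We first show that $\rho^j$ has degree $2a$ for every root $\rho$ of
$\Delta_a$ and every $j\ge1$.  Otherwise $\rho_1^j=\rho_2^j$ for two
distinct roots $\rho_1,\rho_2$.  If $\rho_2=\rho_1^{-1}$, then
$\rho_1^{2j}=1$.  If not, Theorem~\ref{thm:galois} provides an
automorphism which inverts $\rho_1$, inverts a third pair of roots, and
fixes $\rho_2$; again $\rho_1^{2j}=1$.  This is impossible, since
$\Delta_a$ is irreducible and has a real root less than $-1$.

Let $\beta$ be a common root, and put $\rho=\beta^c$ and
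$\rho'=\beta^{c'}$.  Then $\rho^{c'}=(\rho')^c$, and comparing degrees
gives $a=a'$.  Let $R>1$ be the largest modulus of a root of $\Delta_a$.
The largest modulus of a conjugate of $\rho^{c'}=(\rho')^c$ equals both
$R^{c'}$ and $R^c$.  Hence $c=c'$.
\end{proof}

\subsection*{Consequences}

For \emph{Corollary~\ref{cor:genus}}, let $J$ be algebraically or
rationally concordant to $K\in\mathcal P(a;q_1,\ldots,q_r)$.  Then
\eqref{eq:rationalFM} holds for some $n$.  Let $\phi$ be the factor of
$\Delta_a(t^n)$ given by Lemma~\ref{lem:symmetricfactor}.  By
Lemma~\ref{lem:pairs}, $\phi$ has odd multiplicity in $\Delta_K(t^n)$,
and therefore in $\Delta_J(t^n)$.  So $\Delta_J$ and $\Delta_a$ have a
common root, and $\Delta_a$ divides $\Delta_J$ by
Theorem~\ref{thm:core}.  The genus of $J$ is thus at least
$\frac12\deg\Delta_a=a$.  The genus of a three-strand pretzel knot with
an even parameter is half the degree of its Alexander polynomial
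\cite{KimLee2007}.  Hence $P_a$ has genus $a$, and this is its
concordance genus.  Finally, $P_a$ is not topologically slice, and one
crossing change turns it into the ribbon knot $P(a,-a,-(a+1)^2/2)$.  Its
slice genus is therefore one in both categories.

For \emph{Corollary~\ref{cor:cables}}, let $K_i$ be the companion of the
$i$th cable, and let $J$ be the connected sum.  Then
\[
\Delta_J(t^n)\doteq\prod_{i=1}^N\Delta_{K_i}(t^{c_in})
\qquad(n\ge1).
\]
Let $(a,c)$ occur an odd number of times, and let $\phi$ be the factor of
$\Delta_a(t^{cn})$ given by Lemma~\ref{lem:symmetricfactor}.  By
Lemmas~\ref{lem:pairs} and~\ref{lem:coprime}, the multiplicity of $\phi$
in $\Delta_{K_i}(t^{c_in})$ is odd exactly when $(a_i,c_i)=(a,c)$.  So
$\nu_\phi(\Delta_J(t^n))$ is odd, and $\Delta_J(t^n)$ fails the
Fox--Milnor condition for every $n\ge1$.  Hence $J$ is neither
algebraically nor rationally slice.  The last assertion of the corollary
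is the case $N=1$, $c_1=1$.

\end{document}
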